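\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}}
\def\SS{\mathrm{SS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Supersingular primes of abelian varieties and K3 surfaces]{A short proof of Hui's theorems on supersingular primes of abelian varieties and K3 surfaces}
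\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hui proved that the supersingular primes of a non-CM abelian variety or K3 surface over a number field have density zero, and he bounded their counting function. We give a simpler proof of both results by differentiating a power map on the projective $\ell$-adic Galois image.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a number field with absolute Galois group $\Gal_K$, $\ell$ is a prime, and $X/K$ is either an abelian variety or a K3 surface. Put $w=1$ in the first case and $w=2$ in the second, and consider the representation
$$\rho_\ell:\Gal_K\to\GL(V_\ell),\qquad V_\ell:=H^w_{\text{\'et}}(X_{\overline K},\Q_\ell).$$
We write $G$ for its image and $\bG_\ell$ for the Zariski closure of $G$. Following \cite{Hu25}, we call $X$ \emph{non-CM} when the identity component $\bG_\ell^\circ$ is not abelian.

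For a finite place $v$ of $K$, let $q_v$ be the order of the residue field. Let $\SS_X$ be the set of places where $X$ has good supersingular reduction, in the sense of \cite{Oo74} or \cite{Ar74}, and put
$$\pi_{\SS_X}(x):=\#\{v\in\SS_X:~q_v\leq x\}.$$
The set $\SS_X$ has (natural) \emph{density zero} if $\pi_{\SS_X}(x)=o(x/\log x)$.

For non-CM elliptic curves, density zero and the first quantitative bounds are due to Serre \cite{Se98},\cite{Se81}. Bounds in higher dimension were found by Cojocaru--Davis--Silverberg--Stange \cite{CDSS17} for abelian varieties over $\Q$ with open adelic image, and by Wang \cite{Wa24} for several classes of abelian surfaces. The general case was settled by Hui \cite{Hu25}. Another proof of density zero, for abelian varieties of $\GL_2$-type, is given in \cite{KMRX26}. The purpose of this note is to give a simpler proof of Hui's two theorems.

\begin{thm}[{\cite[Theorem 1.1]{Hu25}}]\label{main1}
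For every non-CM $X$, the set $\SS_X$ has density zero.
\end{thm}

Below, GRH is the Riemann hypothesis for the Dedekind zeta functions of all number fields.

\begin{thm}[{\cite[Theorem 1.2]{Hu25}}]\label{main2}
Suppose that $X$ is non-CM.
\begin{enumerate}[(i)]
\item With $\alpha=1/\dim\bG_\ell$, for every $\epsilon>0$ and as $x\to\infty$,
\begin{equation}\label{bound}
\pi_{\SS_X}(x)=
\begin{cases}
O\big(x/(\log x)^{1+\alpha-\epsilon}\big)&\text{unconditionally},\\
O\big(x^{1-\alpha/2+\epsilon}\big)&\text{under GRH}.
\end{cases}
\end{equation}
\item If $\bG_\ell$ is connected, then \eqref{bound} holds with $\alpha=(\rk\bG_\ell-1)/\dim\bG_\ell$.
\item The series $\sum_{v\in\SS_X}1/q_v$ converges.
\end{enumerate}
\end{thm}

Our proof begins and ends as Hui's does, with Kronecker's theorem on roots of unity and with the Chebotarev density theorem. The difficulty lies in between: one must show that the supersingular Frobenius elements occupy a small part of \emph{every} component of $\bG_\ell$. Hui bounds their Zariski closure using the finiteness theorem for Frobenius tori, the homotheties in $\bG_\ell$, and an argument with Borel pairs, coroots and Jordan decomposition. He then returns to $G$ through Serre's theorems on the measure and on the reductions modulo $\ell^m$ of possibly singular analytic sets.

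We replace these steps by one derivative. In the projective image of $G$, the supersingular Frobenius elements satisfy a single equation $g^r=1$. At a solution $g$, the rank of the $r$-th power map is the dimension of the fixed space of $\Ad(g)$, and a few lines with the Killing form show that this dimension is positive. So in suitable charts the solutions lie in proper coordinate subspaces, which are trivial to measure and to count. This gives Theorem \ref{main1} in \S2, and Theorem \ref{main2} in \S3 by Serre's effective Chebotarev theorem. Bogomolov's openness theorem, used in \cite{Hu25} for all of Theorem \ref{main2}, enters only in part (ii). The same charts also give better exponents (Remark \ref{better}). We do not treat the auxiliary results of \cite[\S2]{Hu25} on arbitrary varieties over global fields.

The ingredients have earlier sources. Passing to the projective image is Serre's device for counting primes of trace zero \cite{Se81}. Lemma \ref{fixed} is classical (see \cite{BM55},\cite{Kr63}), and the proof we include is adapted from Kac \cite[Lemma 8.1]{Ka90}. The closest group-theoretic work is by Kionke, Otmen, Toti, Vannacci and Weigel \cite[Theorem 5.7, Corollary 5.8]{KOTVW25}; see also \cite{LS16}. They show, also by way of fixed vectors in the Lie algebra, that torsion has measure zero in a compact $\ell$-adic Lie group that is not virtually solvable. That result could be used to prove Theorem \ref{main1}. Its proof goes through Weierstrass preparation, uniform subgroups and Kreknin's theorem. We need none of these, and we obtain the codimension required for Theorem \ref{main2} at the same time.

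\section{The projective $\ell$-adic Galois image}

\subsection{}\label{facts}
Let $S$ be the finite set of places that divide $\ell$ or are of bad reduction for $X$. For $v\notin S$ the representation $\rho_\ell$ is unramified at $v$, and we let $f_v\in G$ be the image of a geometric Frobenius element. We use the following standard facts, all of which are also used in \cite{Hu25}.
\begin{enumerate}[(a)]
\item The representation $\rho_\ell$ is semisimple, so $\bG_\ell$ is reductive. Each $f_v$ is semisimple. (See \cite{Fa83},\cite{Ta66} for abelian varieties. The case of K3 surfaces follows by the Kuga--Satake construction \cite{De72},\cite{PSS75}.)
\item The characteristic polynomial of $f_v$ has coefficients in $\Z$, and its complex roots have absolute value $q_v^{w/2}$ \cite{De74}.
\item If $v$ is supersingular, all Newton slopes equal $w/2$. That is, for each eigenvalue $\beta$ of $f_v$, the number $\beta^2/q_v^w$ is a unit at every place dividing $q_v$.
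\end{enumerate}

Let $v\in\SS_X\setminus S$. By (b) and (c), each $\beta^2/q_v^w$ is an algebraic integer whose conjugates all have absolute value $1$. By Kronecker's theorem it is a root of unity. Its degree is at most $\dim V_\ell$, which leaves finitely many possibilities. As $f_v$ is semisimple, there is an even integer $r>0$, independent of $v$, such that
\begin{equation}\label{scalar}
f_v^{\,r}=q_v^{wr/2}\cdot\mathrm{id}\qquad\text{for all } v\in\SS_X\setminus S.
\end{equation}

\subsection{}
The next two lemmas hold for any positive integer $r$.

\begin{lemma}\label{fixed}
Let $\fh$ be a finite-dimensional non-solvable Lie algebra over a field of characteristic zero. Every automorphism $\sigma$ of $\fh$ with $\sigma^r=1$ has $1$ as an eigenvalue.
\end{lemma}

\begin{proof}
After extending scalars and dividing by the radical, we may assume that the field is algebraically closed and that $\fh$ is semisimple and non-zero. Fix a primitive $r$-th root of unity $\zeta$. For $i\in\Z$ put $\fh_i:=\ker(\sigma-\zeta^i)$, so that $\fh=\fh_0\oplus\dots\oplus\fh_{r-1}$ and $[\fh_i,\fh_j]\subset\fh_{i+j}$.

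Suppose $\fh_0=0$. Let $j$ be the least positive integer with $\fh_j\neq0$, and take $0\neq x\in\fh_j$. The $j$ consecutive spaces $\fh_r,\dots,\fh_{r+j-1}$ vanish. Since $\ad x$ raises the index by $j$, it cannot jump over this gap, so it is nilpotent. The Killing form is non-degenerate and $\sigma$-invariant, so some $y\in\fh_{-j}$ has $\tr(\ad x\,\ad y)\neq0$. But $[x,y]\in\fh_0=0$. Hence $\ad y$ commutes with $\ad x$, and their product is nilpotent, a contradiction.
\end{proof}

\begin{lemma}\label{chart}
Let $\Gamma$ be an $\ell$-adic Lie group of dimension $N$, and let $C:=\{g\in\Gamma:~g^r=1\}$. For $g\in C$ put
$$k(g):=\dim\ker(\Ad(g)-1).$$
Then $g$ has an open neighbourhood $U$ with an analytic chart $U\simeq\Z_\ell^N$ that carries $C\cap U$ into $\{0\}\times\Z_\ell^{N-k(g)}$.
\end{lemma}

\begin{proof}
Write $\sigma=\Ad(g)$. Since $g^r=1$, we have
$$(hg)^r=h\cdot(ghg^{-1})\cdots(g^{r-1}hg^{1-r})\qquad(h\in\Gamma).$$
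The differential of this map at $h=1$ is $1+\sigma+\dots+\sigma^{r-1}$, which is $r$ times a projection onto $\ker(\sigma-1)$. So the $r$-th power map has rank $k(g)$ at $g$. Express its values in a chart centred at the identity. The resulting $N$ functions, defined near $g$, vanish on $C$, and some $k(g)$ of them have independent differentials at $g$. By the inverse function theorem, these are the first $k(g)$ coordinates of a chart centred at $g$. Restrict this chart to a small ball and rescale.
\end{proof}

\subsection{}\label{setup}
From now on $X$ is non-CM and $r$ is as in \eqref{scalar}. Let $\Gamma$ be the image of $G$ in $\PGL(V_\ell)$. It is a compact $\ell$-adic Lie group, and it is the Galois group of an extension of $K$ unramified outside $S$. Define $N$, $C$ and $k(g)$ as in Lemma \ref{chart}. The set $C$ is closed and stable under conjugation and inversion. By \eqref{scalar}, \emph{it contains the Frobenius class of every $v\in\SS_X\setminus S$.}

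Put $\fg:=\Lie G\subset\Lie\bG_\ell$ and $\fz:=\fg\cap\Q_\ell\cdot\mathrm{id}$. Then $\Lie\Gamma=\fg/\fz$, and this algebra is not solvable. Otherwise $\fg$ would be solvable, and so would some open subgroup of $G$. The Zariski closure of that subgroup contains $\bG_\ell^\circ$, which would then be solvable and reductive, hence a torus. This is excluded since $X$ is non-CM. Applying Lemma \ref{fixed} to each $\Ad(g)$ with $g\in C$, we find that $c:=\min_{g\in C}k(g)$ satisfies
\begin{equation}\label{c}
1\leq c\leq N\leq\dim\bG_\ell.
\end{equation}
By Lemma \ref{chart} and compactness,
\begin{equation}\label{cover}
\text{$C$ is covered by finitely many charts $\Z_\ell^N$, in each of which it lies in $\{0\}\times\Z_\ell^{N-c}$.}
\end{equation}

\subsection{}
The qualitative theorem needs only the Chebotarev theorem for finite extensions.

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
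Let $\mu$ be the Haar probability measure on $\Gamma$. In a chart it has a continuous density with respect to the standard measure of $\Z_\ell^N$. So $\mu(C)=0$ by \eqref{c} and \eqref{cover}. Let $\epsilon>0$. Since $C$ is closed, some open normal subgroup $H$ of $\Gamma$ has $\mu(CH)<\epsilon$. By the Chebotarev theorem for $\Gamma/H$, the places with Frobenius class in $CH$ have natural density $\mu(CH)$. They include $\SS_X\setminus S$, so $\SS_X$ has upper density less than $\epsilon$.
\end{proof}

\section{Effective bounds}

We recall Serre's notion of $M$-dimension \cite[\S3.1]{Se81}. A closed subset of $\Z_\ell^N$ has \emph{$M$-dimension at most $d$} if its image in $(\Z/\ell^m\Z)^N$ has $O(\ell^{md})$ elements as $m\to\infty$. For a closed subset of a compact $\ell$-adic manifold, one asks for this in each member of a family of charts covering the subset.

\begin{thm}[{\cite[Th\'eor\`eme 10 and Corollaire 1]{Se81}}]\label{serre}
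Let $L/K$ be a Galois extension, ramified at finitely many places, whose group is an $\ell$-adic Lie group of dimension $N$. Let $D\subset\Gal(L/K)$ be closed, stable under conjugation, and of $M$-dimension at most $d$, where $0\leq d<N$. Then the number of unramified places $v$ with $q_v\leq x$ and Frobenius class in $D$ obeys the two bounds in \eqref{bound}, for every $\epsilon>0$, with $\alpha=(N-d)/N$.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
Keep the notation of \S\ref{setup}. The set $\{0\}\times\Z_\ell^{N-c}$ has $\ell^{m(N-c)}$ points modulo $\ell^m$, so $C$ has $M$-dimension at most $N-c$ by \eqref{cover}. Theorem \ref{serre} gives \eqref{bound} with $\alpha=c/N$, and hence with any smaller $\alpha$. By \eqref{c} we have $c/N\geq c/\dim\bG_\ell\geq1/\dim\bG_\ell$, which proves (i).

For (ii) it remains to show that $c\geq\rk\bG_\ell-1$. Let $g\in C$ and lift it to $f\in G$. Then $f^r$ is a scalar, so $f$ is semisimple. As $\bG_\ell$ is connected, $f$ lies in a maximal torus $\bT$ of $\bG_\ell$ over $\overline\Q_\ell$ \cite[Theorem 11.10]{Bor91}, and $\Ad(f)$ is the identity on $\Lie\bT$. By Bogomolov's theorem \cite{Bog80}, $G$ is open in $\bG_\ell(\Q_\ell)$, so $\fg=\Lie\bG_\ell$. The fixed space of $\Ad(f)$ in $\fg$ therefore has dimension at least $\rk\bG_\ell$. Its image in $\fg/\fz$ is fixed by $\Ad(g)$, and $\dim\fz\leq1$. Hence $k(g)\geq\rk\bG_\ell-1$.

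Finally, (i) gives $\pi_{\SS_X}(x)=O(x/(\log x)^{1+\delta})$ for some $\delta>0$. The places with $2^m\leq q_v<2^{m+1}$ thus contribute $O(m^{-1-\delta})$ to the series in (iii), and the series converges.
\end{proof}

\begin{remark}\label{better}
The exponents in Theorem \ref{main2}(i) and (ii) can be raised to
$$\alpha=\frac{2}{\dim\bG_\ell}\qquad\text{and}\qquad\alpha=\frac{2(\rk\bG_\ell-1)}{\dim\bG_\ell+\rk\bG_\ell-2},$$
respectively. For this we use, as in \cite{CDSS17}, Serre's refinement \cite[Th\'eor\`eme 12]{Se81} of Theorem \ref{serre}: if $s$ is the least codimension of the centralizer of an element of $D$, then one may take $\alpha=(N-d)/(N-s/2)$.

The function $k(g)=\frac1r\sum_{i=0}^{r-1}\tr\Ad(g^i)$ is continuous on $C$. So $C$ is the union of the closed conjugation-invariant sets $C_j:=\{g\in C:~k(g)=j\}$ for $c\leq j\leq N$. For each non-empty $C_j$ we can take $d=N-j$ by Lemma \ref{chart}. We also have $s=N-j$, since the centralizer of $g$ has Lie algebra $\ker(\Ad(g)-1)$. This gives the exponent $2j/(N+j)$, which increases with $j$. Hence \eqref{bound} holds with $\alpha=2c/(N+c)$.

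We may assume that $\SS_X\setminus S$ is non-empty. Then $G$ contains a scalar of infinite order by \eqref{scalar}, so $\fz\neq0$ and $N\leq\dim\bG_\ell-1$. The two stated exponents now follow from $c\geq1$ and, in the connected case, $c\geq\rk\bG_\ell-1$.
\end{remark}

\begin{thebibliography}{KOTVW25}

\bibitem[Bog80]{Bog80}
Fedor A. Bogomolov: Sur l'alg\'ebricit\'e des repr\'esentations $\ell$-adiques, \textit{C. R. Acad. Sci. Paris} \textbf{290} (1980), 701--703.

\bibitem[Bor91]{Bor91}
Armand Borel: Linear Algebraic Groups, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BM55]{BM55}
Armand Borel and George D. Mostow: On semi-simple automorphisms of Lie algebras, \textit{Ann. of Math.} \textbf{61} (1955), 389--405.

\bibitem[CDSS17]{CDSS17}
Alina Carmen Cojocaru, Rachel Davis, Alice Silverberg, and Katherine E. Stange: Arithmetic properties of the Frobenius traces defined by a rational abelian variety (with two appendices by J.-P. Serre), \textit{IMRN} (2017), no. 12, 3557--3602.

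\bibitem[De72]{De72}
Pierre Deligne: La conjecture de Weil pour les surfaces K3, \textit{Invent. Math.} \textbf{15} (1972), 206--226.

\bibitem[De74]{De74}
Pierre Deligne: La conjecture de Weil I, \textit{Publ. Math. IH\'ES} \textbf{43} (1974), 273--307.

\bibitem[Ar74]{Ar74}
Michael Artin: Supersingular K3 surfaces, \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{7} (1974), 543--567.

\bibitem[Fa83]{Fa83}
Gerd Faltings: Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, \textit{Invent. Math.} \textbf{73} (1983), 349--366.

\bibitem[Hu25]{Hu25}
Chun-Yin Hui: On distribution of supersingular primes of abelian varieties and K3 surfaces, arXiv:2504.08088, 2025.

\bibitem[Ka90]{Ka90}
Victor G. Kac: Infinite Dimensional Lie Algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem[KOTVW25]{KOTVW25}
Steffen Kionke, Nowras Otmen, Tommaso Toti, Matteo Vannacci, and Thomas Weigel: On probabilistic identities and coset identities in pro-$p$ groups, arXiv:2507.19086, 2025.

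\bibitem[Kr63]{Kr63}
V. A. Kreknin: Solvability of Lie algebras with a regular automorphism of finite period, \textit{Dokl. Akad. Nauk SSSR} \textbf{150} (1963), 467--469.

\bibitem[KMRX26]{KMRX26}
Aarya J. Kumar, Sargam Mondal, Erick Ross, and Hui Xue: Only finitely many modular Jacobians are supersingular modulo a given prime, arXiv:2609.17819, 2026.

\bibitem[LS16]{LS16}
Michael Larsen and Aner Shalev: A probabilistic Tits alternative and probabilistic identities, \textit{Algebra Number Theory} \textbf{10} (2016), 1359--1371.

\bibitem[Oo74]{Oo74}
Frans Oort: Subvarieties of moduli spaces, \textit{Invent. Math.} \textbf{24} (1974), 95--119.

\bibitem[PSS75]{PSS75}
I. I. Piatetski-Shapiro and I. R. Shafarevich: The arithmetic of K3 surfaces, \textit{Proc. Steklov Inst. Math.} \textbf{132} (1975), 45--57.

\bibitem[Se81]{Se81}
Jean-Pierre Serre: Quelques applications du th\'eor\`eme de densit\'e de Chebotarev, \textit{Publ. Math. IH\'ES} \textbf{54} (1981), 123--201.

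\bibitem[Se98]{Se98}
Jean-Pierre Serre: Abelian $\ell$-adic Representations and Elliptic Curves, Research Notes in Mathematics 7, A K Peters, 1998.

\bibitem[Ta66]{Ta66}
John Tate: Endomorphisms of abelian varieties over finite fields, \textit{Invent. Math.} \textbf{2} (1966), 134--144.

\bibitem[Wa24]{Wa24}
Tian Wang: Distribution of supersingular primes for abelian surfaces, arXiv:2402.12218, 2024.

\end{thebibliography}
\end{document}
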